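\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\OO{\mathcal{O}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\Od{\Omega^{(d)}}
\def\gt{\tilde g}
\def\Yt{\widetilde Y}
\def\Zt{\widetilde Z}
\def\Wt{\widetilde W}
\def\Ut{\widetilde U}
\def\ip#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Drilling and branching in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a totally geodesic submanifold of codimension two in a closed
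nonpositively curved manifold $M$. We ask whether $M-S$, and the covers of
$M$ branched along $S$, carry complete Riemannian metrics of nonpositive
curvature. Cho, Lafont, Miller and Minemyer left this open for pairs modeled
on $(H^m\times H^n,H^{m-1}\times H^{n-1})$. We show that the answer depends
on the lattice. If it is reducible, then the metrics always exist. If it is
irreducible and $m,n\geq4$, then they fail to exist once $M$ is replaced by a
suitable finite cover and $S$ by a component of its preimage. The same failure
occurs for complex hyperplanes in the Hermitian symmetric space of
$\SO(n,2)$, $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
Gromov and Thurston \cite{GT} built new negatively curved manifolds by
branching a hyperbolic manifold along a totally geodesic submanifold of
codimension two. The pulled-back metric has cone angle more than $2\pi$ along
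the branch locus, and the cone can be rounded off without creating any
positive curvature. One can also drill the submanifold out, which amounts to
branching to infinite order, and replace the cone by a cusp.

Both operations make sense much more generally. Let $M=\G\backslash\Omega$ be
a closed locally symmetric manifold of noncompact type, and let $S\subset M$
be a nonempty closed embedded totally geodesic submanifold of codimension two,
possibly disconnected. By a \emph{branched cover} we mean a closed manifold
with a map to $M$ that is a covering over $M-S$, and looks like $z\mapsto z^d$
in the directions normal to $S$, for some fixed $d\geq2$. The pulled-back path
metric is always locally CAT(0) \cite[\S4.4]{Gromov}. The issue is whether
there is a smooth metric. Cho, Lafont, Miller and Minemyer \cite{CLMM} call
the following the key problem of the subject.

\begin{problem}
\label{prob}
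Does $M-S$ admit a complete finite-volume Riemannian metric of nonpositive
curvature? Do the branched covers admit Riemannian metrics of nonpositive
curvature?
\end{problem}

In rank one the complements were treated by Belegradek
\cite{Belegradek-real,Belegradek-complex} and Minemyer \cite{Minemyer}, and
the answer is yes. In higher rank much less is known. Stadler \cite{Stadler}
showed that the second question can have a negative answer for the diagonal in
the square of a surface. The remaining work concerns the case that $(M,S)$ is
\emph{modeled on} $(H^m\times H^n,H^{m-1}\times H^{n-1})$. This means that
$\Omega$ is a product of two real hyperbolic spaces and each component of the
preimage of $S$ is a product of two hyperplanes. Suppose that $M$ is itself a
product, and that $S$ is connected or, more generally, that its components
have disjoint projections to the factors. Then both answers are yes, by
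Fornari and Schroeder \cite{FS} for the branched covers and by \cite{CLMM} for
the complement. For general $M$, in particular for irreducible $M$, the best
result so far is that there are metrics of curvature at most $\e$ and
uniformly bounded volume, for every $\e>0$ \cite{CLMM}.

Our first result removes the restrictions from the product case. As usual, $M$
is called reducible if it is finitely covered by a product.

\begin{theorem}
\label{thm-reducible}
Suppose $(M,S)$ is modeled on $(H^m\times H^n,H^{m-1}\times H^{n-1})$ with
$m,n\geq2$, and that $M$ is reducible. Then $M-S$ admits a complete
finite-volume Riemannian metric of nonpositive curvature, and every branched
cover admits a Riemannian metric of nonpositive curvature.
\end{theorem}

Our main result is that for irreducible $M$ one cannot in general take $\e=0$.
The proof applies equally well to the Hermitian symmetric space $D^n$ of
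$\SO(n,2)$, which contains $D^{n-1}$ as a complex hyperplane.

\begin{theorem}
\label{thm-irreducible}
Suppose either that $(M,S)$ is modeled on
$(H^m\times H^n,H^{m-1}\times H^{n-1})$ with $m,n\geq4$ and $M$ irreducible,
or that it is modeled on $(D^n,D^{n-1})$ with $n\geq4$. Then there are a
finite cover $M_0$ of $M$ and a component $S_0$ of the preimage of $S$ with the
following property. If $M'$ is any finite cover of $M_0$, and $S'$ is any
nonempty union of components of the preimage of $S_0$, then
\begin{enumerate}
\item
\label{item-complement}
$M'-S'$ admits no complete Riemannian metric of nonpositive curvature, of
finite volume or otherwise;
\item
\label{item-branched}
no cover of $M'$ branched along $S'$ admits a Riemannian metric of nonpositive
curvature.
\end{enumerate}
\end{theorem}

Such pairs $(M,S)$ are plentiful. They come from quadratic forms over totally
real fields, as in section~\ref{sec-arithmetic}, and \cite{CLMM} exhibits
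infinitely many commensurability classes of the first kind for each $m=n$. As
far as we know, \eqref{item-complement} is the first negative answer to the
first question of problem~\ref{prob}.

Problem~\ref{prob} takes the existence of a branched cover as given, and we do
not know whether the pairs $(M',S')$ have any. The corresponding orbifolds
always exist, however, and we will rule them out too. To say this precisely,
write $\HH\subset\Omega$ for the preimage of $S$. Let $\Omega^{(\infty)}$ be
the universal cover of $\Omega-\HH$. For $2\leq d<\infty$, let $\Od$ be the
simply connected manifold that covers $\Omega$ with branching of order $d$
along $\HH$. It is the universal cover of a $d$-fold cyclic branched cover,
which exists because $H_1(\Omega-\HH)$ is free abelian on the meridians. In
either case, let $G_d$ be the group of all lifts to $\Od$ of elements of $\G$.

\begin{theorem}
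\label{thm-equivariant}
One can choose $(M_0,S_0)$ so that the following holds for every pair
$(M',S')$ as in theorem~\ref{thm-irreducible} and every $d$ with
$2\leq d\leq\infty$. If $\Od$ and $G_d$ are formed from $(M',S')$, then no
finite-index subgroup of $G_d$ preserves a complete Riemannian metric of
nonpositive curvature on $\Od$.
\end{theorem}

This implies theorem~\ref{thm-irreducible}, because each manifold appearing
there is the quotient of some $\Od$ by a finite-index subgroup of $G_d$.

Here is the idea of the proof. We find $g\in\G$ whose minimal set $W$, the
union of its axes, meets $\HH$ in codimension one rather than two. Drilling or
branching then enlarges the centralizer of $g$. In a smooth metric the minimal
set is a manifold with boundary, and to accommodate the larger centralizer it
must gain a dimension. This tension between branching and smoothness is also
the starting point of \cite{Stadler}. In the reducible case there is room for
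the extra dimension. In the irreducible case we pass two compact higher-rank
submanifolds through an axis of $g$, both missing $S$. They remain totally
geodesic in any nonpositively curved metric, and their tangent spaces still
span. This determines the curvature along the axis well enough to leave no
room.

We do not treat noncompact $M$, or irreducible $M$ with $m,n\leq3$. Nor do we
decide problem~\ref{prob} for a given irreducible pair without passing to a
cover.

In section~\ref{sec-collars} we prove theorem~\ref{thm-reducible}; the later
sections do not depend on it. In section~\ref{sec-rigid} we show that
higher-rank subspaces missing $\HH$ survive any change of metric, and so do
their intersections. Section~\ref{sec-arithmetic} constructs $g$ and the two
subspaces, and section~\ref{sec-minimal} proves theorem~\ref{thm-equivariant}.

\section{Collars for hyperplane arrangements}
\label{sec-collars}

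\noindent
Following Fornari and Schroeder \cite{FS}, we will change the metrics on the
two factors so that a neighborhood of $S$ becomes locally the product of $S$
and a flat disk. The difficulty is that the components of $\HH$ may project to
hyperplanes that cross, at arbitrary angles and with arbitrary multiplicities.
We deal with all the crossings at once by deforming the hyperboloid in
Minkowski space through convex hypersurfaces.

\begin{lemma}[Simultaneous product collars]
\label{lem-collars}
Let $\A$ be a locally finite set of hyperplanes in $H^m$, invariant under a
cocompact group of isometries. Then there are $\e>0$ and a smooth metric of
nonpositive curvature on $H^m$ in which every $A\in\A$ has a neighborhood
isometric to $A\times(-\e,\e)$, with $A$ corresponding to $A\times\{0\}$. This
metric is invariant under all hyperbolic isometries that preserve $\A$.
\end{lemma}

\begin{proof}
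By a \emph{stratum} we mean a nonempty intersection $L$ of members of $\A$,
including $H^m$ itself. Put $\rho_L(x)=\log\cosh d(x,L)$. Set
$\delta_{m+1}=1$, and choose positive numbers $\delta_m,\dots,\delta_0$ in
turn so that $\delta_j\leq\delta_{j+1}/4$ and, for all $A\in\A$ and all
strata $L$,
\begin{equation}
\label{eq-modulus}
x\in A\hbox{ and }\rho_L(x)\leq\delta_j
\quad\Longrightarrow\quad
L\cap A\neq\emptyset\hbox{ and }\rho_{L\cap A}(x)<\delta_{j+1}/2.
\end{equation}
This is possible because we may restrict $x$ to a compact set, and then only
finitely many pairs $(A,L)$ are involved.

Now regard $H^m$ as the set of rays in the open future cone of $\R^{m,1}$, and
$\rho_L$ as a function on this cone. Write $|x|=\sqrt{-\ip xx}$, which is
concave there. If $\pi_L$ is orthogonal projection to the linear span of $L$,
then $|\pi_Lx|=|x|e^{\rho_L(x)}$ is smooth and concave. Choose a smooth convex
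function $\phi$ on $\R$ with $\phi(1)=1$, which has negative derivative on
$(-\infty,e^{\delta_0})$ and vanishes on $[e^{\delta_0},\infty)$. Define
$$
F(x)=\sum_L\phi\bigl(e^{-\delta_{\codim L}}\,|\pi_Lx|\bigr).
$$
The sum is locally finite, and $F$ is smooth and convex. Wherever $F>0$ we
have $dF=\ip\nu\cdot$, where $\nu$ is a nontrivial nonnegative combination of
the vectors $\pi_Lx$, and hence is future timelike. Along each ray $F$ starts
out larger than $1$ and eventually vanishes. Therefore $\Sigma=F^{-1}(1)$ is a
smooth spacelike hypersurface that meets each ray once, transversely. We use
this to identify it with $H^m$. Since $F$ is convex, the second fundamental
form of $\Sigma$ is semidefinite. By the Gauss equation for a spacelike
hypersurface, its induced metric has nonpositive curvature. The invariance of
this metric is clear.

It remains to find the collars. Suppose $x\in\Sigma$ lies over $A\in\A$. Call
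a stratum $L$, of codimension $j$, \emph{active} if
$e^{-\delta_j}|\pi_Lx|\leq e^{\delta_0}$. Only the active strata contribute to
$F$ near $x$. Every term of $F(x)$ is at most $1$, so
$e^{-\delta_{\codim L'}}|\pi_{L'}x|\geq1$ for all strata $L'$. For active $L$
this gives
\begin{equation}
\label{eq-active}
\rho_L(x)-\delta_j\leq\delta_0+\rho_{L'}(x)-\delta_{\codim L'}.
\end{equation}
Taking $L'=H^m$ shows that $\rho_L(x)\leq\delta_j$, so \eqref{eq-modulus}
applies. If $L\not\subset A$ then $L'=L\cap A$ has codimension $j+1$, and
\eqref{eq-active} yields $\delta_{j+1}/2<\delta_0+\delta_j$. This contradicts
the choice of the $\delta$'s. So every active stratum lies in $A$.

It follows that near $x$ the function $F$ is unchanged by translation along
the unit normal vector to the span of $A$. So $\Sigma$ is locally the
orthogonal product of its part over $A$ with an interval. By cocompactness the
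length of the interval can be chosen uniformly.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-reducible}]
Let $\G_1\times\G_2$ have finite index in $\G$. The components of $\HH$ have
the form $A_1\times A_2$. Let $\A_i$ be the set of hyperplanes $A_i$ that
occur. Since $S$ is compact, $\A_i$ consists of finitely many $\G_i$-orbits of
hyperplanes, each having cocompact stabilizer. So $\A_i$ is locally finite.
Apply lemma~\ref{lem-collars} to both factors. If $m=n$ then we use the same
$\delta$'s and $\phi$ for both, in case some elements of $\G$ exchange them.
The product of the two new metrics is $\G$-invariant and nonpositively curved.
After shrinking $\e$, the components of $\HH$ have disjoint neighborhoods, each
the product of the component with a flat disk of radius $\e$.

We replace the metric on each disk by one of the form $dr^2+h(r)^2d\theta^2$
with $h$ smooth and convex, so that the curvature stays nonpositive. For the
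complement, take $h$ positive on $(-\infty,\e)$, equal to $r$ near $\e$ and to
a multiple of $e^r$ for $r\ll0$. This gives a complete metric of finite volume.
For a branched cover of order $d$, take $h$ on $[r_0,\e)$ for a small negative
$r_0$, equal to $r-r_0$ near $r_0$ and to $d\cdot r$ near $\e$. These metrics
are invariant under rotations and reflections of the disk, so they are well
defined even if the normal bundle of $S$ is twisted.
\end{proof}

\section{Rigid subspaces}
\label{sec-rigid}

\noindent
In this section $(M,S)$ is any pair as in the introduction, and
$2\leq d\leq\infty$. We suppose that a finite-index subgroup $G$ of $G_d$
preserves a complete Riemannian metric of nonpositive curvature on $\Od$. We
write $X$ for the resulting Hadamard manifold.

We call a complete totally geodesic submanifold $Y\subset\Omega$ of codimension
two a \emph{rigid subspace} if
\begin{itemize}
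\item $Y$ is a copy of $D^r$ or of $H^r\times H^r$, with $r\geq3$;
\item its $\G$-stabilizer acts on it as a cocompact irreducible lattice; and
\item $Y$ misses $\HH$, and no finite-index subgroup of its stabilizer
preserves a component of $\HH$.
\end{itemize}
Suppose two rigid subspaces $Y_1$ and $Y_2$ meet transversely, with nonempty
intersection $Z$. They are simply connected and miss $\HH$, so they have lifts
$\Yt_1,\Yt_2\subset\Od$ whose intersection is a lift $\Zt$ of $Z$. We give the
$\Yt_i$ their symmetric metrics. The $G_d$-stabilizer of $\Yt_i$ maps
isomorphically to the $\G$-stabilizer of $Y_i$. Let $\Lambda_i$ be its
finite-index subgroup of elements that lie in $G$ and act through the identity
component of $\Isom\Yt_i$. Put $\Lambda=\Lambda_1\cap\Lambda_2$. These groups
are torsion-free.

\begin{theorem}[Rigid subspaces persist]
\label{thm-persist}
There are $\Lambda_i$-equivariant totally geodesic embeddings
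$f_i:\Yt_i\to X$, isometric up to rescaling the factors. Their images meet
transversely, in a nonempty submanifold $Z'$. The group $\Lambda$ acts
cocompactly on both $\Zt$ and $Z'$.
\end{theorem}

The proof occupies the rest of the section. We first find the maps $f_i$.

\begin{lemma}
\label{lem-harmonic}
There is a $\Lambda_i$-equivariant harmonic map $\Yt_i\to X$.
\end{lemma}

\begin{proof}
Run the equivariant harmonic map heat flow, starting from the inclusion. By
Eells and Sampson \cite{ES} (see \cite{Labourie} for the equivariant setting),
it exists for all time, the maps $h_t$ are uniformly Lipschitz, and their
tension fields tend to zero along some sequence $t_j\to\infty$.

Fix $y\in\Yt_i$. We claim that $h_t(y)$ stays in $G\cdot K$ for some compact
set $K\subset X$. This is obvious if $d<\infty$, since then $G$ is cocompact.
If $d=\infty$, let $X_0\subset X$ be the preimage of the complement of a small
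open tubular neighborhood of $S$. It is $G$-cocompact. The image of $h_t$ is
connected and $\Lambda_i$-invariant. If it missed $X_0$, then the image of
$\Lambda_i$ in $\G$ would preserve a component of $\HH$, contrary to hypothesis.
So $h_t(y)$ lies at bounded distance from $X_0$, and the claim follows from
completeness.

Choose $\gamma_j\in G$ with $\gamma_jh_{t_j}(y)\in K$. By the Lipschitz bound
and proper discontinuity, the homomorphisms
$\lambda\mapsto\gamma_j\lambda\gamma_j^{-1}$ take only finitely many values on
each of a finite set of generators of $\Lambda_i$. After passing to a
subsequence they are all the same, and by parabolic regularity the maps
$\gamma_jh_{t_j}$ converge to a harmonic map. Composing it with
$\gamma_1^{-1}$ restores the original equivariance.
\end{proof}

\begin{lemma}
\label{lem-geodesic}
Every $\Lambda_i$-equivariant harmonic map $f:\Yt_i\to X$ is a totally geodesic
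embedding, isometric up to rescaling the factors.
\end{lemma}

\begin{proof}
The geometric superrigidity theorem of Mok, Siu and Yeung \cite{MSY} concerns a
nonconstant harmonic map, equivariant under a cocompact lattice, from an
irreducible symmetric space of noncompact type and rank at least two to a
manifold of nonpositive sectional curvature. It says that the map is totally
geodesic and isometric up to scale. This covers the case of $D^r$.

So suppose $\Yt_i=H^r\times H^r$. We begin with a standard integration by
parts, which goes back to work of Jost--Yau and Mok on quotients of polydisks
\cite{JY,Mok}. Then we will use the fact that the codimension is only two. In
this proof, subscripts $j,k,l,p,q$ refer to an orthonormal frame for the first
factor and $a,b$ to one for the second. We write $f_j$ for the components of
$df$, $f_{jk}$ for those of $\nabla df$, and a semicolon for a further
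covariant derivative. Let $R$ be the curvature tensor of $X$, with the sign for
which $\ip{R(x,y)y}{x}\leq0$. The Ricci identity gives
\begin{equation}
\label{eq-ricci}
f_{jk;a}=f_{ak;j}+R(f_a,f_j)f_k.
\end{equation}
Harmonicity says that $\tau=\sum_jf_{jj}$ equals $-\sum_af_{aa}$. Integrating by
parts twice on $\Lambda_i\backslash\Yt_i$, we get
$$
-\int|\tau|^2=\sum_{j,a}\int\ip{f_{jj}}{f_{aa}}
=\sum_{j,a}\int\Bigl(|f_{aj}|^2-\ip{R(f_a,f_j)f_j}{f_a}\Bigr).
$$
So $\tau=0$, $f_{aj}=0$ and $\ip{R(f_a,f_j)f_j}{f_a}=0$, for every choice of
frames. The operator $R(\cdot,f_j)f_j$ is symmetric and semidefinite, so it
kills $f_a$. Then \eqref{eq-ricci} and polarization give $f_{jk;a}=0$.

Thus $f_j$ and $f_{jk}$ are parallel along the second factor. So
$\ip{f_j}{f_k}$ and $\ip{f_{jk}}{f_{pq}}$ are tensors on the first factor. They
are invariant under the projection of $\Lambda_i$, which is dense in
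$\SO_0(r,1)$ by irreducibility. Hence they are $\SO_0(r,1)$-invariant, and
therefore parallel. In particular $\ip{f_j}{f_k}=c\,\delta_{jk}$ for a constant
$c$, and differentiating gives $\ip{f_{jk}}{f_l}=0$. If $c$ were zero, then $f$
would factor through the second factor. This is impossible, because $\Lambda_i$
acts non-discretely there but properly discontinuously on $X$. The same remarks
apply with the factors exchanged.

We claim that $f_{jk}=0$. Suppose not. The space $S^2_0\R^r$ of trace-free
symmetric tensors is irreducible under $\SO(r)$, so $(f_{jk})$ maps it
injectively to the tangent space of $X$. Counting dimensions,
$$
r+\tfrac12r(r+1)-1\leq\dim X=2r+2.
$$
So $r=3$, and the $f_j$ and $f_{jk}$ span $f^*TX$. As they are parallel along
the second factor, $R(f_a,f_b)=0$. That factor is not flat, so the Gauss
equation shows that $f_{ab}$ is not identically zero. Exchanging the factors,
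we find that $R(f_j,f_k)=0$ too.

Now consider $T_{jklpq}=\ip{f_{kl;j}}{f_{pq}}$. By the Codazzi equation it is
symmetric in $j,k,l$. Because $\ip{f_{kl}}{f_{pq}}$ is parallel, it changes sign
when $(k,l)$ is exchanged with $(p,q)$. So it is symmetric in $j,p,q$ as well,
hence in all five indices, and hence zero. Along a copy of the first factor,
use the $f_j$ and $f_{jk}$ to identify $f^*TX$ with $TH^3\oplus S^2_0TH^3$. We
have shown that this bundle's metric and all components of its connection are
$\SO_0(3,1)$-invariant, and that the connection is flat. Its parallel sections
form a finite-dimensional orthogonal representation of $\SO_0(3,1)$, which must
be trivial. But $\SO(3)$ acts nontrivially on a fiber. This proves the claim.

Similarly $f_{ab}=0$, so $\nabla df=0$. The pulled-back metric is parallel, so
it is a sum of multiples of the metrics on the factors, and we have seen that
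the multiples are positive. Finally, a totally geodesic immersion of one
Hadamard manifold in another is an embedding.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-persist}]
The two lemmas provide the $f_i$. Let $F_i:\Yt_i\times[0,1]\to X$ be the geodesic
homotopy from the inclusion to $f_i$, and consider the set of coincidences
$$
C=\bigl\{(y_1,y_2,t)\bigm|F_1(y_1,t)=F_2(y_2,t)\bigr\}.
$$
We claim that $\Lambda\backslash C$ is compact. Given a point of $C$, write
$y_i=\lambda_ix_i$ with $\lambda_i\in\Lambda_i$ and $x_i$ in a fixed compact set.
By proper discontinuity there are only finitely many possibilities for
$\lambda_1^{-1}\lambda_2$. Two pairs $(\lambda_1,\lambda_2)$ giving the same
element differ by left multiplication by an element of $\Lambda$. This proves the
claim. Taking $t=0$ and $t=1$ shows that $\Lambda$ is cocompact on $\Zt$ and on
$Z'=f_1(\Yt_1)\cap f_2(\Yt_2)$.

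Next we show that $Z'$ is nonempty. The set $\Lambda\backslash C$ is the zero set
of the section $\exp_{F_1}^{-1}(F_2)$ of the vector bundle $F_1^*TX$ over the
manifold $\Lambda\backslash(\Yt_1\times\Yt_2)\times[0,1]$. At $t=0$ this section
is transverse to zero, and vanishes on the diagonal copy of
$\Lambda\backslash\Zt$. If it had no zeros at $t=1$, then a small compactly
supported perturbation would exhibit $\Lambda\backslash\Zt$ as the boundary of a
compact submanifold. But its inclusion is a homotopy equivalence, so its mod~$2$
fundamental class is not a boundary.

So $Z'$ is a nonempty complete totally geodesic submanifold of $X$. The closed
aspherical manifolds $\Lambda\backslash Z'$ and $\Lambda\backslash\Zt$ have the
same fundamental group, hence the same dimension. So $Z'$ has codimension four.
Its tangent space is the intersection of the tangent spaces of the two images,
since these are totally geodesic. This proves transversality.
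\end{proof}

\section{An arithmetic configuration}
\label{sec-arithmetic}

\noindent
From now on $(M,S)$ is as in theorem~\ref{thm-irreducible}. In this section we
describe it by a quadratic form and choose the cover $M_0$.

Let $k$ be a totally real number field with ring of integers $\OO$, and let $V$
be a $k$-vector space with an anisotropic symmetric bilinear form
$(\cdot,\cdot)$. The \emph{index} of a subspace means its number of negative
squares, summed over all the real places of $k$. Suppose $V$ has index two. The
symmetric space of $\SO(V\otimes_\Q\R)$ is the set of ways to choose a maximal
negative-definite subspace at each place, so its points are certain
negative-definite planes in $V\otimes_\Q\R$. It is $D^n$, with $n=\dim V-2$, if
the two negative squares occur at the same place. Otherwise it is
$H^m\times H^m$, with $m=\dim V-1$. If $w\in V$ has totally positive norm, then
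the planes orthogonal to $w$ form a totally geodesic submanifold $\Omega_w$ of
codimension two. The next lemma is a routine consequence of arithmeticity.

\begin{lemma}
\label{lem-arithmetic}
There are $k$ and $V$ as above with $\dim V\geq5$, and an identification of the
symmetric space of $V$ with $\Omega$, such that $\G$ is commensurable with the
image of the integral points of $\SO(V)$, and one component of $\HH$ is
$\Omega_v$ for some $v\in V$ of totally positive norm.
\end{lemma}

\begin{proof}
By Margulis' arithmeticity theorem \cite[Ch.~IX]{Margulis}, $\G$ is
commensurable with the integral points of an absolutely simple adjoint group
$\mathbf G$ over a number field $k$. The simple factors of $\Isom\Omega$ are
absolutely simple, so $k$ is totally real. In the first case of
theorem~\ref{thm-irreducible} the two factors have the same complexification, so
$m=n$. Put $\ell=m+1$ in that case and $\ell=n+2$ in the other.

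The stabilizer of a component of $\HH$ is cocompact on it. By Borel density, it
determines a $k$-subalgebra $\mathfrak h$ of the Lie algebra $\mathfrak g$ of
$\mathbf G$, which at each noncompact place is the stabilizer of a positive
vector. Over $\bar k$ there is exactly one irreducible $\ell$-dimensional
representation of $\mathfrak g=\mathfrak{so}_\ell$ in which $\mathfrak h$ kills a
nonzero vector $v$, and $v$ is unique up to scale. (For $\ell=8$, the condition on
$\mathfrak h$ excludes the half-spin representations.) The pair consisting of the
representation and $v$ has no nontrivial automorphisms, so it descends uniquely
to $k$. So does the invariant form with $(v,v)=1$. This form is positive definite
at the compact places, and is the standard one at the others. The group
$\mathbf G$ is isogenous to $\SO(V)$, and $V$ is anisotropic because $M$ is
compact.
\end{proof}

By weak approximation, we can choose mutually orthogonal vectors $e,e'$ in
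$v^\perp$, each of which has negative norm at exactly one place. The orthogonal
complement of $v,e,e'$ has index zero and dimension at least two. Choose nonzero
orthogonal vectors $x,x'$ in it, and define
$$
V_1=\langle e',x'\rangle,\qquad V_2=V_1^\perp,\qquad
T=\langle v,e,x\rangle\subset V_2.
$$
Each of these has index one. At the place where $T$ is indefinite it defines a
hyperbolic plane, in which $v$ defines a line. Take two more lines that cross
each other and are ultraparallel to this one. After a small perturbation they
are defined by vectors $u_1,u_2\in T$. Then $\langle u_1,u_2\rangle$ is a plane
of index zero, while each $\langle u_i,v\rangle$ has index one. We set
$Y_i=\Omega_{u_i}$. These meet transversely, in a nonempty submanifold $Z$.

Let $W\subset\Omega$ be the set of planes $\ell_1\oplus\ell_2$, where $\ell_i$ is
a negative line in $V_i$ at the place where $V_i$ is indefinite. Writing
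$s=\dim W$, we have
$$
W\cong\R\times H^{s-1},\qquad s=\dim V-2\geq3.
$$
If $w\in V_2$ has totally positive norm, then $W\cap\Omega_w$ is the product of
$\R$ with a hyperplane of $H^{s-1}$. So it has codimension one in $W$. In
particular,
\begin{equation}
\label{eq-dimensions}
\dim(W\cap Y_i)=s-1\qquad\hbox{and}\qquad\dim(W\cap Z)=s-2.
\end{equation}

We would like $\HH$ to miss the $Y_i$, and to meet $W$ only in this special way.
This can be arranged by the congruence argument familiar from
\cite{Millson,Toledo}. Choose $\OO$-lattices $L_i\subset V_i$ on which the form is
integral, put $L=L_1\oplus L_2$, and rescale $v,u_1,u_2$ to lie in $L_2$.

\begin{lemma}
\label{lem-congruence}
For all sufficiently large integers $N$, every $w\in v+NL$ with $(w,w)=(v,v)$ has
the following properties.
\begin{enumerate}
\item
\label{item-misses}
$\Omega_w$ is disjoint from $Y_1$ and $Y_2$.
\item
\label{item-wall}
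If $\Omega_w$ meets $W$, then $w\in V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that a nonzero element of $N\OO$ has absolute value at least $N$
at some place.

\eqref{item-misses} If $\Omega_w$ meets $Y_i$, then $u_i$ and $w$ lie in a
positive-definite subspace at every place. So $(u_i,w)^2\leq(u_i,u_i)(v,v)$ at
every place. Since $(u_i,w)-(u_i,v)\in N\OO$, for large $N$ this forces
$(u_i,w)=(u_i,v)$. Then the same inequality holds for $v$, contrary to the fact
that $\langle u_i,v\rangle$ has index one.

\eqref{item-wall} Write $w=w_1+w_2$ with $w_i\in L_i$, so that $w_1\in NL_1$. If
$w$ is orthogonal to $\ell_1\oplus\ell_2$, then $w_i$ is orthogonal to $\ell_i$, so
it has nonnegative norm at every place. Therefore $0\leq(w_1,w_1)\leq(v,v)$ at every
place. For large $N$ this forces $(w_1,w_1)=0$, so $w_1=0$.
\end{proof}

Fix such an $N$. Let $\G_0$ be a finite-index subgroup of $\G$ which is the
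isomorphic image of a group of isometries of $L$, congruent to $1$ modulo $N$ and
lying in the identity component of $\SO(V\otimes_\Q\R)$. We define
$M_0=\G_0\backslash\Omega$, and take $S_0$ to be the image of $\Omega_v$.

Now let $(M',S')$ be as in theorem~\ref{thm-irreducible}. \emph{For the rest of the
paper, $\G$ and $\HH$ refer to $(M',S')$.} So $\G$ has finite index in $\G_0$, and
every component of $\HH$ is $\Omega_w$ for some $w\in\G_0v$. After conjugating by
an element of $\G_0$, we may suppose that $\Omega_v$ is one of them.

Recall that $\Min(g)$ means the set of points that an isometry $g$ moves the least.

\begin{lemma}
\label{lem-configuration}
The $Y_i$ are rigid subspaces. There is an element $g\in\G$ of infinite order, lying
in the identity component of $\SO(V_1\otimes_\Q\R)$, all of whose nontrivial powers
have minimal set $W$.
\end{lemma}

\begin{proof}
The space $u_i^\perp$ is anisotropic of index two, and its symmetric space $Y_i$ is
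$D^{n-1}$ or $H^{m-1}\times H^{m-1}$. The group $\SO(u_i^\perp)$ is almost
$k$-simple. (When $\dim u_i^\perp=4$, this is because its signature at some place is
$(3,1)$.) So the stabilizer of $Y_i$ is a cocompact irreducible lattice. Each
finite-index subgroup of it contains a Zariski dense subgroup of $\SO(u_i^\perp)$,
and so preserves no line in $V$ except that of $u_i$. An element preserving
$\Omega_w$ preserves the line of $w$. Together with
lemma~\ref{lem-congruence}\eqref{item-misses}, this shows that $Y_i$ is rigid.

The torus $\SO(V_1)$ is anisotropic over $k$ and noncompact at one place. So its
group of integral points is infinite, and we take for $g$ a suitable power of an
element of infinite order, extended by the identity on $V_2$. If $\Omega=D^n$, then
$g$ is a transvection along the $\R$ factor of $W$. Its minimal set is an orbit of the
identity component $\SO_0(1,1)\times\SO_0(n-1,1)$ of its centralizer, namely $W$. If
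$\Omega=H^m\times H^m$, then $g$ acts on one factor as a translation along a line, and
on the other as a rotation of infinite order around $H^{m-2}$. Again its minimal set
is $W$. The same descriptions apply to the powers of $g$.
\end{proof}

\section{The minimal set is too small}
\label{sec-minimal}

\noindent
In this section we prove theorem~\ref{thm-equivariant}. We keep the notation of the
previous section. We suppose for a contradiction that $G$ and $X$ exist as in
section~\ref{sec-rigid}, and we use the notation introduced there as well. Since $g$
fixes $u_1$ and $u_2$, it has a lift $\gt\in G_d$ that preserves $\Zt$, and hence both
$\Yt_i$. After replacing $g$ by a power we may suppose $\gt\in\Lambda$. We write $W'$
for the minimal set of $\gt$ in $X$. We will show first that $\dim W'\leq s$, and then
that this is not enough room for the centralizer of $\gt$.

We use the following standard facts. The minimal set of a hyperbolic isometry of a
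CAT(0) space is closed and convex. It is the union of the axes, any two of which bound a
flat strip \cite[II.2.13, II.6.8]{BH}. If the isometry lies in a group acting properly and
cocompactly, then its centralizer acts cocompactly on its minimal set
\cite[Thm.~3.2]{Ruane}. A closed convex subset of a Hadamard manifold is a topological
manifold, possibly with boundary \cite[Thm.~1.6]{CG}.

\begin{lemma}[The minimal set cannot grow]
\label{lem-small}
We have $\dim W'\leq s$.
\end{lemma}

\begin{proof}
By theorem~\ref{thm-persist}, $\Lambda$ acts freely and cocompactly on $Z'$, so $\gt$ has
an axis $c$ in $Z'$. Let $P$ be the Euclidean space of parallel vector fields along $c$, and
let $P_i$ consist of those tangent to $f_i(\Yt_i)$. Transversality says that $P=P_1+P_2$.
For each $t$, the operator $R_t=R(\cdot,\dot c(t))\dot c(t)$ acts symmetrically on $P$, and
$\gt$ acts orthogonally. All these operators preserve $P_i$, because $f_i(\Yt_i)$ is totally
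geodesic and $\gt$-invariant. So they preserve $P_i^\perp$ too.

Let $Q\subset P$ consist of the fields fixed by $\gt$ and killed by every $R_t$. Then
$Q=(Q\cap P_i)\oplus(Q\cap P_i^\perp)$, so orthogonal projection to $Q$ sends $P_i$ to
$Q\cap P_i$. Applying this projection to $P=P_1+P_2$ gives
\begin{equation}
\label{eq-sum}
Q=(Q\cap P_1)+(Q\cap P_2).
\end{equation}
Identify $P$ with the tangent space at $c(0)$. By the flat strip theorem,
$W'\subset\exp_{c(0)}Q$. So it is enough to prove $\dim Q\leq s$.

In the symmetric space $f_i(\Yt_i)$, a field in $Q\cap P_i$ is tangent to a flat containing
$c$, along which $\gt$ acts by translation. So $\exp_{c(0)}(Q\cap P_i)$ is exactly the minimal
set of $\gt$ in $f_i(\Yt_i)$. Rescaling the factors does not change a minimal set, so this is a
copy of $W\cap Y_i$. By \eqref{eq-dimensions}, $\dim(Q\cap P_i)=s-1$.

The centralizer of $\gt$ in $\Lambda$ acts freely and cocompactly on the lift of $W\cap Z$ to
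$\Zt$, which is a contractible manifold of dimension $s-2$. It also acts freely and properly on
the convex set $W'\cap Z'$. So this set has dimension at least $s-2$, and therefore
$Q\cap P_1\cap P_2$ does too. Now \eqref{eq-sum} gives $\dim Q\leq2(s-1)-(s-2)=s$.
\end{proof}

Next we describe what lies over $W$. By lemma~\ref{lem-congruence}\eqref{item-wall}, $W\cap\HH$
is a locally finite union of disjoint totally geodesic hypersurfaces $W\cap\Omega_w$ of $W$, with
$w\in V_2$. We call them \emph{walls}. There is at least one, namely $W\cap\Omega_v$. The
components of $W-\HH$ are convex, and they and the walls form a tree under incidence. By a
\emph{chamber} we mean a lift to $\Od$ of one of these components. The axes of $g$ in $Z$ lie in
one component $W_0$. Their lifts to $\Zt$ lie in a chamber $\Wt_0$ over it, which $\gt$ therefore
preserves.

Suppose $\Omega_w\subset\HH$ meets $W$. Let $U$ be its $\e$-neighborhood, with $\e$ small enough
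that $U$ meets no other component of $\HH$, and let $\Ut$ be a component of the preimage of $U$ in
$\Od$. The deck transformations that preserve $\Ut$ form a cyclic group of order $d$, generated by a
meridian $\mu$.

\begin{lemma}
\label{lem-chambers}
If $\gt$ preserves one chamber that meets $\Ut$, then it preserves all such chambers, and commutes
with $\mu$.
\end{lemma}

\begin{proof}
The element $g$ is the time-one map of a one-parameter subgroup of $\SO(V_1\otimes_\Q\R)$. This
flow preserves $U$, $\Omega_w$, and both halves of $(W\cap U)-\Omega_w$. It lifts to a flow on $\Ut$
that commutes with $\mu$ and preserves each lift of each half. The time-one map of the lifted flow
and $\gt$ are both lifts of $g$, and there is a lift of a half that both preserve. So they agree on
$\Ut$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-equivariant}]
First suppose $d=\infty$. Choose a wall $B=W\cap\Omega_w$ in the boundary of $W_0$, and take $\Ut$ to
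meet $\Wt_0$. Let $C$ be the group of elements of $\G$ that commute with $g$ and preserve $W_0$,
$\Omega_w$ and the normal orientation of $\Omega_w$. It has finite index in the centralizer of $g$ in
the stabilizer of $\Omega_w$. Since $B$ is the minimal set of $g$ in $\Omega_w$, the quotient
$C\backslash B$ is a closed aspherical manifold of dimension $s-1$.

Lift $C$ to the stabilizer of $\Wt_0$. The lifted elements preserve $\Ut$ and commute with both $\gt$
and $\mu$. By lemma~\ref{lem-chambers}, $\mu$ commutes with $\gt$ as well. Therefore
$$
E=G\cap\bigl(C\times\langle\mu\rangle\bigr)
$$
centralizes $\gt$, and it is the fundamental group of a closed aspherical manifold of dimension $s$. It
acts freely on the contractible set $W'$, so $H_s(E\backslash W';\F_2)\neq0$. By lemma~\ref{lem-small},
$E\backslash W'$ is a connected manifold of dimension at most $s$, possibly with boundary. So it must be
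compact, and $E$ has finite index in the centralizer of $\gt$ in $G$.

In particular, a finite-index subgroup of the centralizer of $\gt$ in $\Lambda_1$ maps into $C$, and so
preserves $B$. This subgroup acts cocompactly on $W\cap Y_1$, which therefore lies within bounded distance
of $B$. Projecting from $W=\R\times H^{s-1}$ to $H^{s-1}$, we get two distinct hyperplanes, one within
bounded distance of the other. This is impossible, since $s-1\geq2$.

Now suppose $d<\infty$. We compare $X$ with the singular path metric on $\Od$ pulled back from $\Omega$.
This is CAT(0), by \cite[\S4.4]{Gromov} and the Cartan--Hadamard theorem \cite[II.4.1]{BH}. Let $\Wt$ be
the component of the preimage of $W$ that contains $\Wt_0$. It is a locally finite complex of dimension $s$,
in which $2d$ chambers meet along each lift of a wall. By lemma~\ref{lem-chambers} and induction, $\gt$
preserves every chamber of $\Wt$. So it moves each point of $\Wt$ by at most the translation length of $g$.
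The projection to $\Omega$ does not increase distances, so $\gt$ moves every point of $\Od$ at least this
far, and strictly farther if the point does not lie over $W$. Since minimal sets are connected, $\Wt$ is the
minimal set of $\gt$ in the singular metric.

Thus the centralizer of $\gt$ in $G$ acts properly and cocompactly on both of the CAT(0) spaces $\Wt$ and
$W'$. Using barycenters, one obtains continuous equivariant maps between them in both directions. These
are proper, and the geodesic homotopies show that they are inverse proper homotopy equivalences. So $\Wt$
and $W'$ have the same locally finite homology.

By lemma~\ref{lem-small}, $H_s^{\rm lf}(W';\F_2)$ has dimension at most one. On the other hand, we can
construct continuous sections of $\Wt\to W$ by starting with $\Wt_0$ and working outward through the tree,
choosing at each wall one of the $d$ chambers on the far side. The image of each section is a nonzero
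locally finite $s$-cycle. There is at least one wall and $d\geq2$, so there are at least two different
images. As $\Wt$ has dimension $s$, these represent distinct nonzero classes. So
$H_s^{\rm lf}(\Wt;\F_2)$ has dimension at least two. This contradiction completes the proof.
\end{proof}

\begin{remark}
The metrics of section~\ref{sec-collars} show what happens without lemma~\ref{lem-small}. Take $g$ to be a
translation of the first factor whose axis lies in one of the hyperplanes $A$. The product collar around
$A$ supplies a flat direction along the axis, so the minimal set acquires an extra dimension. For an
irreducible lattice, it is the pair $Y_1,Y_2$ that forbids this.
\end{remark}

\end{document}
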